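\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hp}{\mathcal{H}_{+1}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[A short proof of the Esteban-Loss theorem]{A short proof of
self-adjointness for Dirac operators under a Hardy-Dirac inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Esteban and Loss that a Hardy-Dirac
inequality singles out a self-adjoint extension of the Dirac operator, the
critical potential $-|x|^{-1}$ included. The resolvent is written down as a
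bounded self-adjoint operator, and the theorem follows from one integration
by parts between test functions.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction.}

Take the electron mass, the speed of light and $\hbar$ as units. An electron
in an electrostatic potential $V$ is then described by the Dirac operator
\be\label{dirac}
H_0+V=\begin{pmatrix} V+1 & D\\ D & V-1\end{pmatrix},
\qquad D:=-i\,\sigma\cdot\nabla\,,
\ee
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. It acts in
$L^2(\R^3,\C^4)$, whose elements we write as pairs of two-component spinors.

For $V=-\nu/|x|$ with $\nu>\sqrt3/2$, this operator has many self-adjoint
extensions from $C^\infty_c(\R^3,\C^4)$, and one of them has to be chosen.
Under the condition $\sup|x|\,|V(x)|<1$, choices were made by Schmincke
\cite{Schmincke}, W\"ust \cite{Wust} and Nenciu \cite{Nenciu}, and shown to
agree by Klaus and W\"ust \cite{KW}; see \cite{ELS} for an account. Esteban and
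Loss \cite{EL07} reached the critical value $\nu=1$ by proving that a
Hardy-Dirac inequality is enough to select an extension. The basic example of
such an inequality, from \cite{DES00,DELV}, is
\be\label{HD}
\int_{\R^3}\frac{|\varphi|^2}{|x|}\,dx\le
\int_{\R^3}\left(\frac{|D\varphi|^2}{1+|x|^{-1}}+|\varphi|^2\right)dx\,,
\qquad \varphi\in C^\infty_c(\R^3,\C^2)\,.
\ee

The proof in \cite{EL07} eliminates the lower spinor, closes the resulting
quadratic form, and realizes the associated operator, the Schur complement, as
an isomorphism from the form domain onto its dual. The Dirac operator is then
shown to be symmetric, onto and one-to-one on the proposed domain. Closability
of the form does not follow from its positivity, and in \cite{EL08} a
condition on $\nabla V$ was added to secure it. Schimmer, Solovej and Tokus
\cite{SST} removed that condition by working in an intermediate Hilbert space,
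at the price of two closability arguments. Dolbeault, Esteban and S\'er\'e
\cite{DES23} take a Friedrichs extension in the closure of a graph, then prove
symmetry and construct the inverse. Gerhat \cite{Gerhat} obtains the same
operator from a theory of operator matrices in triples of Hilbert spaces. These
three works also contain abstract results which are not our concern here.

In this note we prove the theorem of \cite{EL07}, with no condition on
$\nabla V$, by starting from the resolvent. We define a bounded operator
$R=JJ^*-M$, whose self-adjointness is evident, and check on test functions that
it is a left inverse of $H_0+V$ minus a constant. Its inverse is then a
self-adjoint extension. There is no Schur complement operator or dual space to
construct, and neither symmetry nor surjectivity has to be verified on the
domain. Closability is not needed in advance either. It is a special case of
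the short lemma that identifies the domain.

The ingredients have a history. The estimate in Proposition \ref{prop} is that
of \cite{EL07}, and the identity behind it and the map $J$ go back to
\cite{DES00}; the map is central in \cite{DES23}. The expression for $R$ is the
classical Frobenius-Schur formula \cite{Tretter} multiplied out, and its
factorized form appears in \cite[Section 2.4]{SST}. Nenciu \cite{Nenciu} also
defines his extension by a resolvent formula, though a different one. Products
$JJ^*$ through an auxiliary Hilbert space are a standard tool for extending
positive operators \cite{SebSto,SebTar}. Our contribution is the observation
that, once $R$ is taken as the definition, the single identity \eqref{key}
gives existence, uniqueness and closability. The proof uses only elementary
Hilbert space theory and none of the results just quoted.

\section{Main result and proof.}

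The hypothesis is that of \cite{EL07}.

\medskip
\noindent{\bf Assumption (A):} {\sl The potential $V\in L^2_{\rm loc}(\R^3)$ is
real, and there is $c\in(-1,1)$ such that $\Gamma:=\sup V<1+c$ and}
\be\label{A}
\int_{\R^3}\left(\frac{|D\varphi|^2}{1+c-V}+(1-c+V)\,|\varphi|^2\right)dx\ge0
\qquad\mbox{\sl for all }\varphi\in C^\infty_c(\R^3,\C^2)\,.
\ee

\medskip
Local square integrability is implicit in \cite{EL07}. It says exactly that
$H_0+V$ maps test functions into $L^2$, so without it there is no operator to
extend. By \eqref{HD}, the assumption holds with $c=0$ whenever
$-|x|^{-1}\le V\le\Gamma<1$.

We abbreviate $L^2=L^2(\R^3,\C^2)$, and write $\ip{\cdot}{\cdot}$ and
$\|\cdot\|$ for the inner product and norm of both $L^2$ and $L^2\times L^2$.
Fix $\gamma\in(\Gamma,1+c)$ and put $W:=\gamma-V\ge\gamma-\Gamma>0$. For
$\varphi,\eta\in C^\infty_c(\R^3,\C^2)$ set
\[
b_\gamma(\varphi,\eta):=\ip{D\varphi}{W^{-1}D\eta}+\ip{\varphi}{(2-W)\eta}\,,
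\qquad J\varphi:=(\varphi,\,W^{-1}D\varphi)\in L^2\times L^2\,.
\]

\begin{prop}\label{prop}
There is $\delta>0$ such that
$b_\gamma(\varphi,\varphi)\ge\delta\,\|J\varphi\|^2$ for all
$\varphi\in C^\infty_c(\R^3,\C^2)$. Different values of
$\gamma\in(\Gamma,1+c)$ give equivalent norms
$b_\gamma(\varphi,\varphi)^{1/2}$.
\end{prop}

\begin{proof}
Let $q(\varphi)\ge0$ be the integral in \eqref{A}, and put $a:=1+c-\gamma>0$
and $W_0:=1+c-V=W+a$. Then
\[
b_\gamma(\varphi,\varphi)=q(\varphi)
+a\int_{\R^3}\left(|\varphi|^2+\frac{|D\varphi|^2}{W\,W_0}\right)dx\,.
\]
Since $W\le W_0\le\kappa W$ with $\kappa:=1+a/(\gamma-\Gamma)$, the right side
is at least $(a/\kappa)\|J\varphi\|^2$. For the same reason it is comparable to
$q(\varphi)+\|\varphi\|^2+\|W_0^{-1}D\varphi\|^2$, in which $\gamma$ does not
appear.
\end{proof}

Let $\K$ be the Hilbert space obtained by completing $C^\infty_c(\R^3,\C^2)$
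in the inner product $b_\gamma$. By the proposition, $J$ extends to a bounded
operator $J=(J_1,J_2):\K\to L^2\times L^2$. The space $\Hp:=J_1\K$ consists of
the $L^2$-limits of $b_\gamma$-Cauchy sequences of test functions, so it does
not depend on $\gamma$. It is the form domain used in \cite{EL07} (closability
is proved below), and
\be\label{space}
\Hp\times L^2=\{\,Ju+(0,h)\;:\;u\in\K,\ h\in L^2\,\}\,.
\ee

\begin{defi}
Let $\mathcal D$ be the set of $\Psi\in\Hp\times L^2$ for which the
distribution $(H_0+V)\Psi$ belongs to $L^2\times L^2$. For
$\Psi\in\mathcal D$ put $H\Psi:=(H_0+V)\Psi$.
\end{defi}

We can now state the main theorem of \cite{EL07}.

\begin{thm}\label{main}
Assume {\bf (A)}. Then $H$ is a self-adjoint extension of $H_0+V$ on
$C^\infty_c(\R^3,\C^4)$, and no other self-adjoint extension has its domain
inside $\Hp\times L^2$.
\end{thm}

Denote by $T$ the operator $H_0+V+1-\gamma$ on $C^\infty_c(\R^3,\C^4)$, that
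is,
\[
T(\eta,\xi)=\big((2-W)\eta+D\xi,\ D\eta-W\xi\big)\,.
\]
By the definition of the adjoint, $\mathcal D=\Dom(T^*)\cap(\Hp\times L^2)$
and $H+1-\gamma$ is the restriction of $T^*$ to $\mathcal D$. The proof of the
theorem rests on the next lemma.

\begin{lem}\label{lem}
For all $u\in\K$ and $(\eta,\xi)\in C^\infty_c(\R^3,\C^4)$,
\be\label{key}
\ip{Ju}{T(\eta,\xi)}=b_\gamma(u,\eta)\,.
\ee
If $u\in\K$, $h\in L^2$ and $Ju+(0,h)$ is orthogonal to $\Ran T$, then $u=0$
and $h=0$.
\end{lem}

\begin{proof}
For a test function $u$, the left side of \eqref{key} equals
$b_\gamma(u,\eta)+\ip{u}{D\xi}-\ip{Du}{\xi}$, and the last two terms cancel.
Both sides are continuous in $u\in\K$, which proves \eqref{key}.

By \eqref{key}, the orthogonality means that
\[
b_\gamma(u,\eta)+\ip{h}{D\eta-W\xi}=0
\]
for all test functions $\eta,\xi$. With $\eta=0$ we see that the locally
integrable function $Wh$ vanishes, so $h=0$. Then $u$ is orthogonal to a dense
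subspace of $\K$, so $u=0$.
\end{proof}

In particular, if $J_1u=0$, then $Ju+(0,-J_2u)=0$ and the lemma gives $u=0$.
This says that $b_\gamma$ is closable in $L^2$, and that its closure has domain
$\Hp$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $J^*:L^2\times L^2\to\K$ be the Hilbert space adjoint of $J$, let
$M(f,g):=(0,W^{-1}g)$, and define the bounded self-adjoint operator
\[
R:=JJ^*-M
\]
on $L^2\times L^2$. For $\psi=(\eta,\xi)\in C^\infty_c(\R^3,\C^4)$, the identity
\eqref{key} reads $J^*T\psi=\eta$, while
$MT\psi=(0,W^{-1}D\eta-\xi)=J\eta-\psi$. Therefore
\[
RT\psi=J\eta-(J\eta-\psi)=\psi\,.
\]
Thus $R$ has dense range, and so it is injective. The inverse of an injective
self-adjoint operator is self-adjoint. Hence $R^{-1}$, defined on $\Ran R$, is
a self-adjoint extension of $T$, and consequently $R^{-1}\subset T^*$.

By \eqref{space}, $\Ran R$ lies in $\Hp\times L^2$, so
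$\Ran R\subset\mathcal D$. Conversely, let $\Psi\in\mathcal D$. Then
$\Psi-RT^*\Psi$ belongs to $\Hp\times L^2$ and to $\ker T^*=(\Ran T)^\perp$.
It vanishes by \eqref{space} and Lemma \ref{lem}. Hence $\mathcal D=\Ran R$ and
$H+1-\gamma=R^{-1}$, so $H$ is a self-adjoint extension.

Finally, let $H'$ be a self-adjoint extension with domain inside
$\Hp\times L^2$. Then $H'+1-\gamma\subset T^*$, so $H'\subset H$. Taking
adjoints gives $H\subset H'$, and therefore $H'=H$.
\end{proof}

Since $\gamma\in(\Gamma,1+c)$ was arbitrary, the proof also shows that $H$ has
no spectrum in $(\Gamma-1,c)$. Of the operator $D$ it uses only that $D$ is
symmetric on test functions. It therefore applies unchanged to the magnetic
operator $D=\sigma\cdot(-i\nabla+A)$ with $A\in L^2_{\rm loc}(\R^3,\R^3)$,
whenever \eqref{A} holds for that $D$.

\begin{thebibliography}{99}

\bibitem{DELV} J. Dolbeault, M.J. Esteban, M. Loss and L. Vega,
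\emph{An analytical proof of Hardy-like inequalities related to the Dirac
operator}, J. Funct. Anal. {\bf 216} (2004), 1--21.

\bibitem{DES00} J. Dolbeault, M.J. Esteban and E. S\'er\'e,
\emph{On the eigenvalues of operators with gaps. Application to Dirac
operators}, J. Funct. Anal. {\bf 174} (2000), 208--226; corrigendum in
arXiv:2206.06327.

\bibitem{DES23} J. Dolbeault, M.J. Esteban and E. S\'er\'e,
\emph{Distinguished self-adjoint extension and eigenvalues of operators with
gaps. Application to Dirac-Coulomb operators}, J. Spectr. Theory {\bf 13}
(2023), 491--524.

\bibitem{ELS} M.J. Esteban, M. Lewin and E. S\'er\'e,
\emph{Domains for Dirac-Coulomb min-max levels}, Rev. Mat. Iberoam. {\bf 35}
(2019), 877--924.

\bibitem{EL07} M.J. Esteban and M. Loss,
\emph{Self-adjointness for Dirac operators via Hardy-Dirac inequalities},
J. Math. Phys. {\bf 48} (2007), 112107; arXiv:0706.1291.

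\bibitem{EL08} M.J. Esteban and M. Loss,
\emph{Self-adjointness via partial Hardy-like inequalities}, in: Mathematical
Results in Quantum Mechanics, World Scientific, 2008; arXiv:0805.4675.

\bibitem{Gerhat} B. Gerhat,
\emph{Schur complement dominant operator matrices}, J. Funct. Anal. {\bf 286}
(2024); arXiv:2205.11653.

\bibitem{KW} M. Klaus and R. W\"ust,
\emph{Characterization and uniqueness of distinguished self-adjoint extensions
of Dirac operators}, Comm. Math. Phys. {\bf 64} (1979), 171--176.

\bibitem{Nenciu} G. Nenciu,
\emph{Self-adjointness and invariance of the essential spectrum for Dirac
operators defined as quadratic forms}, Comm. Math. Phys. {\bf 48} (1976),
235--247.

\bibitem{SST} L. Schimmer, J.P. Solovej and S. Tokus,
\emph{Friedrichs extension and min-max principle for operators with a gap},
Ann. Henri Poincar\'e {\bf 21} (2020), 327--357; arXiv:1806.05206.

\bibitem{Schmincke} U.-W. Schmincke,
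\emph{Distinguished selfadjoint extensions of Dirac operators}, Math. Z.
{\bf 129} (1972), 335--349.

\bibitem{SebSto} Z. Sebesty\'en and J. Stochel,
\emph{Restrictions of positive self-adjoint operators}, Acta Sci. Math.
(Szeged) {\bf 55} (1991), 149--154.

\bibitem{SebTar} Z. Sebesty\'en and Zs. Tarcsay,
\emph{Extensions of positive symmetric operators and Krein's uniqueness
criteria}, arXiv:2209.00318.

\bibitem{Tretter} C. Tretter,
\emph{Spectral Theory of Block Operator Matrices and Applications}, Imperial
College Press, London, 2008.

\bibitem{Wust} R. W\"ust,
\emph{Distinguished self-adjoint extensions of Dirac operators constructed by
means of cut-off potentials}, Math. Z. {\bf 141} (1975), 93--98.

\end{thebibliography}

\end{document}
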